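\documentclass[12pt,leqno]{article}
\usepackage{geometry,amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Under Muller's ratchet, recessive mutations\\ stop fixing in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study Muller's ratchet in a diploid population with random mating and no recombination. For the Fleming--Viot model with completely recessive mutations, we prove that the ratchet clicks forever, while a.s. only finitely many mutations ever fix. This holds for every population size, mutation rate and strength of selection. The population splits into lineages which hide each other's mutations and coexist forever. In the diploid version of Haigh's model, fixation stops if and only if a homozygous mutation costs more than two heterozygous ones.
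\end{abstract}

\section{Introduction}

A chromosome which does not recombine hands all its deleterious mutations down to its descendants. Once the least loaded chromosomes have been lost by chance, they cannot be rebuilt, and Muller's ratchet has clicked \cite{mul}. In a haploid population the clicks go together with fixations of deleterious mutations \cite{hw,cc}. This is why the ratchet is used to explain the decay of genomes which do not recombine.

The mathematical theory is a haploid one. Haigh \cite{hai} gave a discrete model, and Etheridge, Pfaffelhuber and Wakolbinger \cite{epw} a Fleming--Viot model. Audiffren and Pardoux \cite{ap} proved that the latter clicks in finite time for all values of the parameters. Its quasi--stationary behaviour is studied in \cite{mpv}, and its click rate in \cite{ns,hpw}.

In diploid organisms, however, deleterious mutations tend to be recessive. Charlesworth and Charlesworth \cite{cc} simulated the ratchet for such mutations, and found that clicks can be decoupled from fixations. The population ``crystallizes'' into complementary haplotypes, each of which masks the mutations of the other. This mechanism, known as associative or pseudo--overdominance, is invoked to explain persistent polymorphism in regions of low recombination \cite{oht,pp,zc,gil,wal}. Those works rest on simulations and approximations, and we know of no rigorous result on the diploid ratchet. Two questions arise. Is crystallization permanent, or only a long transient? Does it require special values of the parameters?

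The diploid version of Haigh's model is the following. There are $N$ individuals, each made of two haplotypes. A haplotype $\gamma$ is the list of the mutations which it carries, and every mutation is a new one. Write $|\gamma|$ for their number, and $|\gamma\wedge\gamma'|$ for the number of mutations shared by $\gamma$ and $\gamma'$. The pair $(\gamma,\gamma')$ has fitness
\[
w(\gamma,\gamma')=\exp\big(-\alpha(|\gamma|+|\gamma'|)-\beta|\gamma\wedge\gamma'|\big).
\]
Each individual of the next generation chooses, independently, one of the $(2N)^2$ ordered pairs of haplotypes, with probability proportional to $w$. Each of its two haplotypes then gains a Poisson($\lambda$) number of mutations. Thus

$\lambda>0$ is the mutation rate,

$\alpha\ge0$ is the cost of a heterozygous mutation,

$2\alpha+\beta$ is the cost of a homozygous mutation.

\noindent In the usual notation, $1-hs=e^{-\alpha}$ and $1-s=e^{-2\alpha-\beta}$, so that $\beta>0$ whenever $h\le1/2$ and $s>0$. Completely recessive mutations correspond to $\alpha=0<\beta$.

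In the Fleming--Viot model we record a mutation by its time of birth. The type space $\Gamma$ is the set of finite increasing sequences of real numbers, $\gamma\wedge\gamma'$ is the longest common initial segment, and $\gamma t$ is $\gamma$ with $t$ appended. The state $X_t$ is a probability on $\Gamma$. Let
\[
U_t(\gamma)=\int|\gamma\wedge\gamma'|\,X_t(d\gamma'),\qquad Q_t=X_t(U_t).
\]
So $U_t(\gamma)$ is the sum of the frequencies of the mutations carried by $\gamma$. The {\it load} $Q_t$ is the sum of the squared frequencies of all mutations, that is the mean number of homozygous ones. For bounded measurable $g$,
\begin{equation}\label{fv}
\left\{
\begin{aligned}
dX_t(g)&=\Big[\lambda\!\int\!\big(g(\gamma t)-g(\gamma)\big)X_t(d\gamma)-\Cov_t\big(g,\alpha|\cdot|+\beta U_t\big)\Big]dt+dM_t(g),\\
d\langle M(g)\rangle_t&=(2N)^{-1}\Var_t(g)\,dt,
\end{aligned}
\right.
\end{equation}
where $M(g)$ is a continuous local martingale, and $\Var_t$, $\Cov_t$ are taken under $X_t$. When $\beta=0$, the law of $|\gamma|$ under $X_t$ is the ratchet of \cite{epw,ap}. We assume that $X_0$ is purely atomic, is carried by sequences with entries $\le0$, and satisfies $\|X_0\|<\infty$, where
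\[
\|x\|=\log\int e^{|\gamma|}x(d\gamma).
\]
Solutions are required to have $\|X_t\|$ locally bounded. Their existence is discussed in section 2.

A {\it class at time $s$} is an atom $a$ of $X_s$, together with its descendants. These are the types $\gamma$ whose entries $\le s$ form the sequence $a$. A class is {\it immortal} if its mass never vanishes. Let $\I_m$ be the event that, for some $s$, at least $m$ classes at time $s$ are immortal. If $a\ne a'$ are two of them, no more than $|a\wedge a'|$ mutations can ever fix. Finally, let $K(t)$ be the least number of mutations on a haplotype present at time $t$.

\begin{theorem}\label{th1}
Let $\alpha=0$. For all $N,\lambda,\beta>0$ and every initial condition, the solution of \eqref{fv} has the following properties.
\begin{enumerate}
\item[(i)] $\P(\I_2)=1$. In particular, a.s. only finitely many mutations ever fix.
\item[(ii)] $\P(\I_m)>0$ for every $m$.
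\item[(iii)] A.s., $K(t)=t^{1+o(1)}$ and $Q_t\ge t^{2/3-o(1)}$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

So the ratchet clicks forever and the mean fitness keeps declining, but from some time on the most recent common ancestor of the population never changes. In the discrete model we can treat every degree of dominance.

\begin{theorem}\label{th2}
Consider the diploid Haigh model, with any $N\ge1$, $\lambda>0$, $\alpha\ge0$ and any initial condition.
\begin{enumerate}
\item[(i)] If $\beta>0$, there a.s. exist two haplotypes such that, from some generation on, every individual carries one descendant of each. Only finitely many mutations fix, and $K(t)/t$ converges to the click rate of the haploid Haigh model with size $N$, fitness $e^{-\alpha|\gamma|}$ and mutation rate $\lambda$.
\item[(ii)] If $\beta\le0$, the number of fixed mutations a.s. grows at a positive linear rate.
\end{enumerate}
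\end{theorem}

As in the haploid case, the discrete model is much the easier one. We have not been able to treat the diffusion with $\alpha>0$, and our proofs give no useful estimate of the time at which fixation stops.

The idea behind Theorem \ref{th1} is simple. If two lineages carry $\ell$ private mutations each, the loss of one of them has a probability exponentially small in $\ell$, and $\ell$ grows with time. There are several difficulties, however. First, lineages split again, and nothing limits their number in the diffusion. If one lineage has split into $n$ others, its load is divided by $n$. Its competitor is then pushed down to a frequency of order $1/n$, where it is protected by a barrier of order $\ell/n^2$ only. So we need $n\ll\sqrt t$ at time $t$, and the natural a priori bound is exactly of order $\sqrt t$. Second, selection is unbounded and depends on the genealogy, so the ergodic theory of tree--valued Fleming--Viot processes \cite{dgp} does not apply. Third, the attempts to create an immortal split start from states which do not lie in a compact set.

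The proof has three steps, after the preliminary estimates of section 2. In section 3 we show that the load grows at least like $t^{2/3-o(1)}$. The point is that only large classes can split, and that a large class can exist only if the genealogical tree is thin. In section 4 we deduce that, from a state with few mutations, immortal splits appear with a probability bounded below. In section 5 we show that from any state the population is likely either to crystallize or to reach such a state. The last two steps follow the general plan of \cite{ap}. Section 6 contains the proof of Theorem \ref{th2}.

We use three classical ideas: the skew product decomposition of Wright--Fisher diffusions (see \cite{wy}), first moment bounds of many--to--one type, and Nash--Williams' bound on the energy of a flow (see \cite{lp}).

\section{Preliminary results}

In sections 2 to 5, $\alpha=0$. We measure time in units of $2N$, and write again $\lambda$ and $\beta$ for $2N\lambda$ and $2N\beta$. The constants $c,C>0$ depend only on $\lambda$ and $\beta$.

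\subsection{Populations of variable size}

The descendants of one haplotype evolve like the whole population, but with a variable size. We therefore work with a larger family of processes.

A {\it population} is a triple $(X,\varrho,\zeta)$ on some filtered probability space. Here $\zeta\le\infty$ is a predictable stopping time, and $\varrho\ge1$ is a continuous adapted process on $[0,\zeta)$. On $[0,\zeta)$, $X$ solves
\begin{equation}\label{pop}
\left\{
\begin{aligned}
dX_t(g)&=\Big[\lambda\!\int\!\big(g(\gamma t)-g(\gamma)\big)X_t(d\gamma)-\Cov_t(g,V_t)\Big]dt+dM_t(g),\\
d\langle M(g)\rangle_t&=\varrho_t\Var_t(g)\,dt,\qquad V_t=\beta U_t/\varrho_t.
\end{aligned}
\right.
\end{equation}
We require that $X_0$ be carried by sequences with entries $\le0$, that $\|X_t\|$ be locally bounded on $[0,\zeta)$, and that $X_t$ be purely atomic for $t\in\frac12\mathbb N$. Classes are considered at such times only. As usual, $M$ extends to a martingale measure.

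The process of Theorem \ref{th1} is the case $\varrho\equiv1$, $\zeta=\infty$. Our estimates are uniform over all populations, so they also hold conditionally on the past. Statements about time $t$ are understood on the event $\{t<\zeta\}$. By Jensen's inequality,
\[
Q_t\le X_t(|\cdot|)\le\|X_t\|,\qquad X_t(|\cdot|^2)^{1/2}\le\|X_t\|+1.
\]

Let $A_1,A_2,\dots$ be disjoint unions of classes at time $s$. Their masses satisfy, for $t\ge s$,
\begin{equation}\label{mass}
dx_i=x_i\Delta_i\,dt+dM_i,\quad d\langle M_i,M_j\rangle=\varrho\,x_i(\delta_{ij}-x_j)\,dt,\quad
\Delta_i=\frac\beta\varrho(Q-U_{A_i}),
\end{equation}
where $U_A$ is the mean of $U$ over $A$. Note that $\Delta_i\le\beta Q$ and $\sum_ix_i\Delta_i^2\le\Var V$. A mass which vanishes stays at $0$. For the same reason, the classes at time $s$ carry all the mass at all later times.

A class is {\it alive} at time $t$ if $t<\zeta$ and its mass is positive. We denote by $\A_j$ the set of classes at time $j$ which are alive at time $j+1$.

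Let $a$ be a class at time $s$, with mass $x_a$. Its {\it subpopulation} $X^a_t$ is the law, under $X_{s+t}$ conditioned on this class, of the entries of $\gamma$ larger than $s$, shifted by $-s$. It is defined as long as $a$ is alive. Put $\varrho^a_t=\varrho_{s+t}/x_a(s+t)$.

\begin{lemma}\label{sub}
$X^a$ is a population started from $\delta_\emptyset$, with rate $\varrho^a$. Its martingales are orthogonal to $M(g)$ whenever $g$ is constant on the class $a$.
\end{lemma}
\begin{proof}
Let $A$ be the set of descendants of $a$. If $\gamma\in A$ and $\gamma'\notin A$, then $|\gamma\wedge\gamma'|$ does not depend on $\gamma$. Hence on $A$ we have $U=\mathrm{const}+x_aU^a$, that is $V=\mathrm{const}+\beta U^a/\varrho^a$. Apply It\^o's formula to $X(g\one_A)/x_a$. The second order terms cancel, the drift is that of \eqref{pop}, and the martingale part is $\int x_a^{-1}dM\big((g-X^a(g))\one_A\big)$. Its brackets are as stated.
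\end{proof}

\subsection{Survival of classes}

Let $\kappa(D)=2\beta D+5$.

\begin{lemma}\label{surv}
Let $T\ge s$ be a stopping time, and let $A_1,\dots,A_k$ be disjoint, $\F_T$--measurable unions of classes at time $s$. Given $\F_T$, the probability that all of them are alive at time $T+\frac12$ and that $Q\le D$ on $[T,T+\frac12]$ is at most
\[
\prod_i\Big(1-(1-x_i(T))^{\kappa(D)}\Big)\le\prod_i\kappa(D)\,x_i(T).
\]
\end{lemma}
\begin{proof}
Let $g_t=2\beta D+1+2/(T+\frac12-t)$ and $\varphi_t(x)=1-(1-x)^{g_t}$. As long as $Q\le D$, the drift of $\varphi_t(x_i)$ is at most
\[
x_i(1-x_i)^{g-1}\Big(g'+\beta Dg-\frac{g(g-1)}2\Big)\le0.
\]
The cross variations in \eqref{mass} are nonpositive and $\varphi_t$ is increasing. So $\prod_i\varphi_t(x_i)$ is a supermartingale as long as $Q\le D$. It tends to $1$ as $t\uparrow T+\frac12$ on the event considered.
\end{proof}

The next lemma lets us take a union over all surviving classes.

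\begin{lemma}\label{mto}
Let $E$ be a set of paths, and suppose that every population started from $\delta_\emptyset$ belongs to $E$ with probability at most $p$. Then for every $j$,
\[
\P\big(Q\le D\text{ on }[j,j+\tfrac12],\ X^a\in E\text{ for some }a\in\A_j\big)\le\kappa(D)\,p.
\]
This remains true after a change of measure which starts after time $j+\frac12$ and whose density is orthogonal to the martingales of all the $X^a$.
\end{lemma}
\begin{proof}
Fix a class $a$ at time $j$. Let $S_t=\varphi_t(x_a(t))$ be the supermartingale of the previous proof, with $T=j$, set equal to $0$ after $\zeta$. Stop it at the first time $\tau_n$ at which $Q>D$, $x_a<1/n$, $\varrho>n$ or $t=j+\frac12-\frac1n$. Then $S_{\tau_n}\le S_jZ$, where $Z$ is a stochastic exponential, with bounded bracket, of an integral against the martingale part of $x_a$.

By Lemma \ref{sub} and Girsanov's theorem, $X^a$ is still a population under $Z\cdot\P$. The same holds after the further change of measure. Hence
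\[
\E\big[S_{\tau_n};\,X^a\in E\,\big|\,\F_j\big]\le\kappa(D)\,x_a(j)\,p.
\]
Let $n\to\infty$, use Fatou's lemma, and sum over $a$.
\end{proof}

\subsection{Estimates on a bounded time interval}

Define
\[
\Xi(X)=\max\Big\{\sup_{t\le2}\|X_t\|,\ \#\A_1,\ \max_{a\in\A_1}|a|\Big\}.
\]

\begin{lemma}\label{size}
$\P(\Xi(X)>u)\le Ce^{-cu}$ for all $u\ge C\|X_0\|$. This also holds when $\beta=0$.
\end{lemma}
\begin{proof}
For $g=e^{|\cdot|}\wedge n$, the drift of $X_t(g)$ is at most $(2\lambda+\beta\|X_t\|)X_t(g)$. By the maximal inequality for supermartingales, and letting $n\to\infty$, we have with probability at least $1-e^{-v}$
\[
\|X_t\|\le\|X_0\|+v+\int_0^t(2\lambda+\beta\|X_r\|)\,dr\quad\text{for all }t.
\]
Gronwall's lemma gives $\sup_{t\le2}\|X_t\|\le C(\|X_0\|+1+v)$.

Suppose that this supremum is at most $D$. The classes at time $1$ with $|a|>2D$ have total mass at most $e^{-D}$. By Lemma \ref{surv}, one of them belongs to $\A_1$ with probability at most $\kappa(D)e^{-D}$. By the same lemma, $\#\A_1\ge k$ has probability at most $\kappa(D)^k/k!$. Take $k=\lfloor u\rfloor$, and take for $D$ a small multiple of $u$.
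\end{proof}

When $\beta=0$ and $\varrho\equiv1$, \eqref{pop} has a unique solution. Its samples are given by Kingman's coalescent with Poisson mutations, and it is purely atomic at each fixed time \cite{ek,dk}. Girsanov's theorem introduces or removes the selection term, as long as $X_t(|\cdot|^2)$ stays bounded. Lemma \ref{size} rules out explosion. Thus \eqref{fv}, with $\alpha=0$, has a unique weak solution, which is locally equivalent to the neutral one. In particular it is a population.

For $1\le i\le m$, let $A_i^m$ be the set of types whose first positive entry lies in $(\frac{i-1}m,\frac im]$. These sets are disjoint unions of classes at time $1$.

\begin{lemma}\label{pos}
(i) For a population started from $\delta_\emptyset$ and $n\in\mathbb N$, the type $\emptyset$ has positive mass at time $n$ with probability at most $e^{-cn}$.

(ii) For all $m$ and $\sigma$ there is $p_1>0$ such that, if $\varrho\equiv1$, $\zeta=\infty$ and $\|X_0\|\le\sigma$, then $\P(\min_iX_2(A^m_i)\ge p_1)\ge2p_1$.
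\end{lemma}
\begin{proof}
For (i) it is enough to treat $n=1$, since we can then apply the result to the subpopulation of the class $\emptyset$ at times $1,2,\dots$.

Let $\tau$ be the first time at which $X_t(|\cdot|^2)>R$. Let $\P^0$ be obtained by removing the selection term up to time $\tau\wedge2$. The density has second moment at most $e^{2\beta^2R}$, so that $\P(E)\ge e^{-2\beta^2R}\,\P^0(E)^2$ for every event $E$. By Lemma \ref{size}, $\P^0(\tau\le2)$ is as small as we wish when $R$ is large. So we may assume that $\beta=0$.

In (i), the mean mass of $\emptyset$ at time $\frac12$ is then at most $e^{-\lambda/2}$. By Lemma \ref{surv} and Jensen's inequality, the class $\emptyset$ at time $\frac12$ is alive at time $1$ with probability at most $1-(1-e^{-\lambda/2})^5<1$.

In (ii), $\E\prod_iX_2(A^m_i)$ is at least the probability that $m$ lines of the coalescent stay distinct for a time $2$, and that the first mutation on the $i$--th line falls in $(\frac{i-1}m,\frac im]$. This is positive and does not depend on $X_0$.
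\end{proof}

\subsection{The cost of keeping small classes alive}

A small class can survive only with the help of selection, and the amount of selection available is limited.

\begin{lemma}\label{cost}
Let $j\le T\le T'$ be stopping times with $\int_T^{T'}\varrho\,dt\le\Theta$. Let $D,\Theta,u\ge1$, and let $0<\eta\le1$ satisfy $32\eta\beta^2D^2\le1$. Let $G$ be the event that $\|X_t\|+1\le D$ on $[T,T'+\frac12]$, and put $\Upsilon=2\beta D\Theta u$.

(i) The probability that $G$ holds and $\int_T^{T'}\varrho\Var V\,dt>\Upsilon$ is at most $e^{-u^2/2}$.

(ii) The probability that $G$ holds, that $\int_T^{T'}\varrho\Var V\,dt\le\Upsilon$, and that some $k$ classes at time $j$ are alive at time $T'+\frac12$ and satisfy
\[
\sum_{i=1}^k\int_T^{T'}\frac{\varrho\,dt}{x_i+\eta}\ge\Lambda,
\]
is at most $\big(2\kappa(D)/\sqrt\eta\big)^k\exp\big(k\Theta/4+4\Upsilon-\Lambda/16\big)$.
\end{lemma}
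\begin{proof}
(i) Apply It\^o's formula to $Q=\iint|\gamma\wedge\gamma'|X(d\gamma)X(d\gamma')$. New mutations are not shared, so mutation does not contribute, and
\[
dQ=\varrho\Big(X(|\cdot|)-Q-\frac2\beta\Var V\Big)dt+2\,dM(U).
\]
On $G$, the bracket of the last term over $[T,T']$ is at most $4\Theta D^2$. So outside an event of probability $e^{-u^2/2}$,
\[
\frac2\beta\int_T^{T'}\varrho\Var V\,dt\le D+\Theta D+2D\sqrt\Theta\,u\le4D\Theta u.
\]

(ii) Let $\phi(x)=x/\sqrt{x+\eta}$. Then $0\le x\phi'/\phi\le1$ and $x\phi''/\phi\le-1/(4(x+\eta))$. Fix $k$ classes, and let $\Pi=\prod_i\phi(x_i)$. By \eqref{mass}, the drift of $\Pi$ is at most $\Pi$ times
\[
\sum_i\Big(\Delta_i^+-\frac{\varrho}{8(x_i+\eta)}+\frac\varrho8\Big).
\]
We have
\[
\Delta_i^+\le\frac{\varrho}{16(x_i+\eta)}+\frac{4(x_i+\eta)(\Delta_i^+)^2}{\varrho},
\]
and $\sum_i(x_i+\eta)(\Delta_i^+)^2\le\Var V+k\eta\beta^2D^2$ while $Q\le D$. Since $\varrho\ge1$,
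\[
\Pi_t\exp\int_T^t\varrho\Big(\frac1{16}\sum_i\frac1{x_i+\eta}-\frac k4-4\Var V\Big)dr
\]
is a supermartingale while $Q\le D$. By Lemma \ref{surv}, the conditional probability that the $k$ classes then survive until $T'+\frac12$, with $Q\le D$, is at most $(2\kappa(D))^k\Pi_{T'}$. Finally, the sum of $\Pi_T$ over all choices of $k$ classes is at most $\eta^{-k/2}$.
\end{proof}

\section{A growth property of the load}

We say that an event depending on a parameter $L$ holds {\it with overwhelming probability} (w.o.p.) if it fails with probability at most $\exp(-L^c)$ for large $L$, uniformly over the populations considered. Here $c$ may also depend on the number $\eps$ below.

\begin{proposition}\label{growth}
Let $0<\eps\le1/1000$ and $u=\lceil L^\eps\rceil$. For a population started from $\delta_\emptyset$, the following holds w.o.p. for all $t\le L$.
\begin{enumerate}
\item[(i)] $\|X_t\|\le(t+1)u$.
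\item[(ii)] Every type present at time $t$ has at least $\lfloor(\lfloor t\rfloor-1)/u\rfloor$ mutations.
\item[(iii)] If $t\ge L/2$, then $Q_t\ge L^{2/3-17\eps}$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\sc Step 1: all surviving classes are regular.} Call a population started from $\delta_\emptyset$ {\it regular} if
\begin{enumerate}
\item[(R1)] $\Xi(X)\le u$;
\item[(R2)] the type $\emptyset$ has no mass at time $u$;
\item[(R3)] $\#\A_1\le1$ or $\int_1^{3/2}\varrho\,dt<u^2$.
\end{enumerate}
(R1) and (R2) hold w.o.p., by Lemmas \ref{size} and \ref{pos}. For (R3), let $H=\sum_{a\ne a'}x_ax_{a'}$, the sum being over classes at time $1$. By \eqref{mass}, $H_t\exp\int_1^t(\varrho-2\beta u)\,dr$ is a supermartingale while $Q\le u$. We apply Lemma \ref{surv} at time $3/2$ to each pair of classes. The probability that (R1) holds and (R3) fails is then at most $\kappa(u)^2e^{\beta u-u^2}$. So a population is regular w.o.p.

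Let $G_j$ be the event that $X^a$ is regular for all $a\in\A_0\cup\dots\cup\A_j$. Note that $G_0$ holds if $X$ itself is regular. A class of $\A_i$ consists of a class $a\in\A_{i-1}$, followed by a class in the set $\A_1$ of $X^a$. Moreover, for $t\in[i,i+1]$, $X_t$ is a mixture of the classes of $\A_{i-1}$. Hence on $G_{j-1}$, (R1) gives
\begin{equation}\label{upper}
|a|\le iu\ \text{ for }a\in\A_i,\ i\le j,\qquad\|X_t\|\le(t+1)u\ \text{ for }t\le j+1.
\end{equation}
Lemma \ref{mto} now bounds $\P(G_{j-1}\setminus G_j)$ by $\kappa((j+2)u)$ times the probability of not being regular. Summing over $j$, we see that $G=G_{\lceil L\rceil+1}$ holds w.o.p.

We work on $G$ from now on. Statement (i) is contained in \eqref{upper}. By (R2), a class $a\in\A_j$ has a mutation in each interval $(i,i+u]$ with $i$ an integer and $0\le i\le j-u$. Thus
\begin{equation}\label{lower}
|a|\ge\lfloor j/u\rfloor\quad\text{for }a\in\A_j,
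\end{equation}
which proves (ii).

Put $D_j=(j+4)u$ and $\eta=L^{-5}$. Then $\|X_t\|+1\le D_j$ for $t\le j+2$.

\smallskip
{\sc Step 2: the number of survivors.} We claim that w.o.p.
\begin{equation}\label{count}
\#\A_j\le u\sqrt{D_j}\quad\text{for all }j\le L.
\end{equation}
Apply Lemma \ref{cost} with $T=j$, $\Theta=1$, $D=D_j$, and with $T'\le j+\frac12$ defined by $\int_j^{T'}\varrho\,dt=\frac12$. Let $k=\lceil u\sqrt{D_j}\rceil$. Any $k$ classes satisfy $\sum_i1/(x_i+\eta)\ge k^2/(1+k\eta)\ge k^2/2$, so we can take $\Lambda=k^2/4$. Since $\Upsilon\le2\beta k^2/u$ and $k\ge u$, the bound in (ii) of that lemma is at most $e^{-k^2/100}$ for large $L$. This proves \eqref{count}.

\smallskip
{\sc Step 3: only large classes split.} Let $I_j=[j+1,j+\frac32]$. Call $j$ {\it heavy} if some class $a$ at time $j$ is alive at time $j+2$ and satisfies
\begin{equation}\label{heavy}
\int_{I_j}\frac{\varrho}{x_a}\,dt<u^2.
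\end{equation}
If $j$ is not heavy, then by (R3) each class of $\A_j$ has at most one descendant in $\A_{j+1}$. Hence $\#\A_{j+1}\le\#\A_j$.

\smallskip
{\sc Step 4: a large class forces the tree to be thin.} We claim that w.o.p., for every heavy $j\in[L^{2/3},L]$,
\begin{equation}\label{thin}
Q_t\ge j\,u^{-16}\quad\text{for all }t\ge j+2.
\end{equation}
Let $\B$ be the set of classes at time $j$ which are alive at time $j+2$. Apply Lemma \ref{cost} with $T=j+1$, $\Theta=u^2$, $D=D_j$ and $\Lambda=D_ju^4$, for each $k\le u\sqrt{D_j}$. For $T'$ take the minimum of $j+\frac32$ and of the time at which $\int_T^{\,\cdot}\varrho\,dt$ reaches $u^2$. If $j$ is heavy, then $T'=j+\frac32$. In view of \eqref{count}, we get w.o.p. for all heavy $j$
\[
\int_{I_j}\varrho\Var V\,dt\le2\beta D_ju^3,\qquad\sum_{c\in\B}\int_{I_j}\frac{\varrho\,dt}{x_c+\eta}\le D_ju^4.
\]
Next, $\sum_cx_c(Q-U_c)^2/\varrho\le\beta^{-2}\varrho\Var V$. We also have $|Q-U_c|\le D_j$ for $c\in\B$, and $\eta D_j^2\,\#\B\le1$. The Cauchy--Schwarz inequality gives, for large $L$,
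\begin{equation}\label{equil}
\sum_{c\in\B}\int_{I_j}|Q-U_c|\,dt\le\big(D_ju^4\big)^{1/2}\big(2D_ju^3/\beta+1\big)^{1/2}\le D_ju^4.
\end{equation}

We denote averages over $I_j$ by a bar, and put $S=j/(16u^5)$. Let $a$ be a class as in \eqref{heavy}. Each of its mutations has frequency at least $x_a$, so $Q\ge|a|x_a^2$. By Jensen's inequality $\overline{x_a^2}\ge1/(4u^4)$, and $|a|\ge j/(2u)$ by \eqref{lower}. Hence $\overline Q\ge2S$. Since $D_j\le2ju$, \eqref{equil} shows that at most $2D_ju^4/S\le64u^{10}$ classes $c\in\B$ have $\overline{U_c}<S$.

Consider any other class $c\in\B$. Let $c[n]$ be its initial segment of length $n$, and let $Y_{c[n]}$ be the mass of the types which begin with $c[n]$. This mass is nonincreasing in $n$. By (R1), the mutations born after time $j$ contribute at most $u$ to $U_c$. Let $\ell=\lfloor S/2\rfloor$, so that $\ell\le|c|\le D_j$. Then
\[
S\le\overline{U_c}\le\sum_{n\le|c|}\overline{Y_{c[n]}}+u\le\ell+D_j\overline{Y_{c[\ell]}}+u.
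\]
For large $L$ this gives $\overline{Y_{c[\ell]}}\ge S/(4D_j)\ge1/(128u^6)$. The masses of the segments of length $\ell$ add up to at most $1$. So these classes have at most $128u^6$ distinct initial segments of length $\ell$.

Altogether, the classes of $\B$ have at most $200u^{10}$ initial segments of length $\ell$, and all of them have length at least $\ell$. At any time $t\ge j+2$ they carry all the mass. For each $n\le\ell$, the frequencies of the segments of length $n$ then add up to $1$, so their squares add up to at least $1/(200u^{10})$. Hence $Q_t\ge\ell/(200u^{10})$, which proves \eqref{thin}.

\smallskip
{\sc Step 5: conclusion.} Let $L/2\le t\le L$, $j_0=\lceil L^{2/3}\rceil$ and $j_1=\lfloor t\rfloor-1$. If some $j\in[j_0,j_1-1]$ is heavy, then (iii) follows from \eqref{thin}. Otherwise Steps 2 and 3 give
\[
\#\A_{j_1}\le\#\A_{j_0}\le2u^{3/2}L^{1/3}.
\]
The classes of $\A_{j_1}$ carry all the mass at time $t$. The argument which ends Step 4, together with \eqref{lower}, then gives $Q_t\ge\lfloor j_1/u\rfloor/\#\A_{j_1}\ge L^{2/3}u^{-3}$.
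\end{proof}

Say that a population is {\it $L$--good} if
\[
\|X_t\|\le(t\vee L)^{1.01}\ \text{ for all }t,\qquad Q_t\ge t^{0.64}\ \text{ for all }t\ge L.
\]
Applying Proposition \ref{growth} with $\eps=1/1000$ at the scales $2^iL$, $i\ge0$, we obtain

\begin{corollary}\label{good}
A population started from $\delta_\emptyset$ is $L$--good w.o.p.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{th1}(iii)]
The set $\A_0$ is a.s. finite, by Lemmas \ref{surv} and \ref{size}. Apply Proposition \ref{growth} at the scales $2^i$, and the Borel--Cantelli lemma, to $X^a$ for each atom $a$ of $X_0$. It remains to note that $Q\ge\sum_ax_a^2Q^a$, that $\sum_{a\in\A_0}x_a^2\ge1/\#\A_0$ after time $1$, and that $\eps$ is arbitrarily small.
\end{proof}

\section{Immortal classes from initial conditions of bounded size}

We first show that a large load protects rare classes. For a population $X$, let $\tau_L$ be the first time $t\ge2$ at which, for some class $a\in\A_1$ still alive, $X^a_{t-1}$ violates one of the inequalities which define an $(L/2)$--good population. By Lemma \ref{mto} and Corollary \ref{good}, for $n\le L^{0.01}$ and large $L$,
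\begin{equation}\label{tauL}
\P\big(\Xi(X)\le n,\ \tau_L<\infty\big)\le\exp(-L^c).
\end{equation}

\begin{lemma}\label{drift}
Let $L$ be large, $\Xi(X)\le n\le L^{0.01}$ and $2\le t<\tau_L$. Then $\|X_t\|\le(t\vee L)^{1.02}$. Consider a union of classes at time $1$, with mass $x>0$ and with coefficient $\Delta$ in \eqref{mass}. Then $|\Delta_t|\le(t\vee L)^{1.1}$. If moreover $t\ge L-1$ and $\varrho_t=1$, then
\begin{equation}\label{protect}
|\Delta_t|\le t^{1.1},\qquad\text{and}\qquad\Delta_t\ge t^{0.6}\ \text{ whenever }x(t)\le t^{-0.4}.
\end{equation}
\end{lemma}
\begin{proof}
$X_t$ is a mixture of at most $n$ classes $a$, each with $|a|\le n$ and $\|X^a_{t-1}\|\le(t\vee\frac L2)^{1.01}$. This gives the bounds on $\|X_t\|$ and on $|\Delta_t|$.

Now let $t\ge L-1$, and call $A$ the union considered. A type $\gamma$ in the class $a$ has $U(\gamma)\le|a|+x_a(|\gamma|-|a|)$. Hence
\[
U_A\le n+x\,t^{1.01},\qquad Q_t\ge\sum_ax_a^2Q^a_{t-1}\ge\frac{(t-1)^{0.64}}n\ge t^{0.62}.
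\]
Since $\Delta=\beta(Q-U_A)$ when $\varrho=1$, \eqref{protect} follows.
\end{proof}

\begin{proposition}\label{trial}
For all $m$ and $\sigma$ there is $p>0$ such that, if $\varrho\equiv1$, $\zeta=\infty$ and $\|X_0\|\le\sigma$, then $\P(\I_m)\ge p$.
\end{proposition}
\begin{proof}
Let $x_i$ be the mass of $A^m_i$. By Lemmas \ref{size} and \ref{pos}, there are $n$ and $p_1>0$, depending only on $m$ and $\sigma$, such that the event
\[
E_0=\{\Xi(X)\le n,\ \min_ix_i(2)\ge p_1\}\in\F_2
\]
has probability at least $p_1$. Take $L$ large, depending on $m$, $n$ and $p_1$.

For $t\ge2$ let $\vartheta_t=t^{0.6}$, and define
\[
f_t=\prod_{i=1}^m\big(1-e^{-\vartheta_tx_i(t)}\big),\qquad\psi_i=\frac{\vartheta x_i}{e^{\vartheta x_i}-1}\in(0,1].
\]
As long as $f>0$, \eqref{mass} gives $df=f(h\,dt+d\mathcal N)$. Here $\mathcal N$ is a sum of integrals against the $M(\one_{A_i^m})$ and, since $\vartheta$ increases,
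\[
h\ge\sum_i\psi_i\Big(\Delta_i-\frac{\vartheta+m}2\Big).
\]

We bound $h$ from below on $E_0$, for $t<\tau_L$, using Lemma \ref{drift}. For $t\le L$, $h$ is bounded below by a constant which depends on $L$ and $m$. For $t\ge L$, the $i$--th term is nonnegative if $x_i\le t^{-0.4}$. Otherwise $\psi_i\le2t^{0.2}\exp(-t^{0.2})$, and the other factor is at least $-2t^{1.1}$. So $h_t\ge-r(t)$, where $r\ge0$ is deterministic and integrable on $[2,\infty)$.

Define
\[
Z_t=\frac{f_{t\wedge\tau_L}}{f_2}\exp\Big(-\int_2^{t\wedge\tau_L}h\,ds\Big)\quad\text{on }E_0,\text{ for }t\ge2,
\]
and $Z_t=1$ off $E_0$ or for $t\le2$. We stop $Z$ at $0$ if some $x_i$ vanishes before $\tau_L$. Then $Z$ is a martingale, bounded by $C'=(1-e^{-p_1})^{-m}\exp\int_2^\infty r(t)\,dt$.

Let $\P'=Z_\infty\cdot\P$. Under $\P'$, on $E_0$, no $x_i$ vanishes before $\tau_L$. Each $\one_{A^m_i}$ is constant on the classes at time $1$. So by Lemma \ref{sub}, $Z$ is orthogonal to the martingales of their subpopulations, and by the last sentence of Lemma \ref{mto}, \eqref{tauL} also holds under $\P'$. For large $L$ we obtain
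\[
\P'(E_0,\ \tau_L=\infty)\ge p_1/2.
\]
On this event, each $A^m_i$ keeps a positive mass forever. From time $2$ on this mass is carried by finitely many classes, so one of them is immortal. Hence $\P(\I_m)\ge p_1/(2C')$.
\end{proof}

This proves Theorem \ref{th1}(ii).

\section{Reaching a state of bounded size from any initial condition}

\subsection{Old splits are permanent}

\begin{lemma}\label{oned}
Let $r$ be large. Suppose that, from time $r$ until a stopping time $\tau$, a continuous process $x$ with values in $[0,1]$ solves $dx=x\Delta\,dt+\sqrt{x(1-x)}\,dW$, and that \eqref{protect} holds. The probability that $x$ first hits $0$ at a time $t\in[r+\frac14,r+\frac12]$ with $t\le\tau$ is at most $\exp(-r^{0.1})$.
\end{lemma}
\begin{proof}
Let $y=r^{-0.4}/2$ and $\vartheta=r^{0.6}$. On $[r,r+\frac12]$ and before $\tau$, we have $|\Delta|\le2r^{1.1}$, and $\Delta\ge\vartheta$ whenever $x\le y$.

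While $0<x<y$, the drift of $x\log(r^2x)$ is
\[
x\Delta\big(\log(r^2x)+1\big)+\frac{1-x}2\ge\frac14,
\]
because $x(\log(r^2x)+1)\ge-r^{-2}$. The oscillation of $x\log(r^2x)$ on $(0,y)$ is at most $2y\log r+r^{-2}$. So from any stopping time, the conditional mean time needed to leave $(0,y)$, or to reach $\tau\wedge(r+\frac12)$, is at most $r^{-0.3}/2$. Consequently, $x$ stays in $(0,y)$ throughout $[r,r+\frac14)$, with $\tau\ge r+\frac14$, with probability at most $2^{-\lfloor r^{0.3}/4\rfloor}$.

The drift of $e^{-\vartheta x}$ is nonpositive when $x\le y$, and at most $3r^{1.7}e^{-\vartheta y}$ otherwise. So once $x$ has been in $[y,1]$, it reaches $0$ by time $\tau\wedge(r+\frac12)$ with probability at most $(1+3r^{1.7})e^{-\vartheta y}$. Finally, $\vartheta y=r^{0.2}/2$.
\end{proof}

\begin{proposition}\label{perm}
Let $X$ be a population with $\|X_0\|\le L^{1/1000}$. W.o.p., $\|X_t\|\le L^2$ for $t\le3L$, and no class at time $1$ dies at a time $t\in[L,\zeta)$ such that $\varrho\equiv1$ on $[t-\frac12,t]$.
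\end{proposition}
\begin{proof}
Let $n=L^{0.01}$. By Lemma \ref{size} and \eqref{tauL}, w.o.p. $\Xi(X)\le n$ and $\tau_L=\infty$. The first claim then follows from Lemma \ref{drift}.

On the event $\{\Xi(X)\le n\}\in\F_2$, apply Lemma \ref{oned} to each of the at most $n$ classes of $\A_1$ and to each $r\in\frac14\mathbb N$ with $r\ge L-\frac12$. For $\tau$ take the minimum of $\tau_L$, of $\zeta$, and of the first time after $r$ at which $\varrho>1$. The sum of the probabilities is at most $n\sum_r\exp(-r^{0.1})$.
\end{proof}

\subsection{Reducing the size}

From now on $X$ is the process of Theorem \ref{th1}. Let $\sigma(t)$ be $\|X_t\|$ minus the number of mutations fixed at time $t$. Deleting the fixed mutations from all types changes $U$ by a constant only. So, if $T$ is a stopping time with values in $\frac12\mathbb N$, the process after time $T$ can be seen as a population with $\varrho\equiv1$, $\zeta=\infty$ and $\|X_0\|=\sigma(T)$.

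\begin{proposition}\label{down}
Suppose that $\|X_0\|=\sigma$ is large. With probability at least $1-\exp(-\sigma^c)$, either $\I_2$ occurs, or $\sigma(t)\le\sigma/2$ for some $t\in\frac12\mathbb N$.
\end{proposition}
\begin{proof}
Let $L=\lceil\sigma^{1000}\rceil$ and $L'=\sqrt\sigma$. We apply Proposition \ref{perm} to $X$, with parameter $L$. We then use Lemma \ref{mto}, with $D=L^2$, at each time $j\le2L$. With probability at least $1-\exp(-\sigma^c)$, the following two statements hold.
\begin{enumerate}
\item[(a)] No class at time $1$ dies at a time $t\ge L$.
\item[(b)] For all $j\le2L$ and $a\in\A_j$, the population $X^a$ is $L'$--good and satisfies the conclusion of Proposition \ref{perm} with parameter $L'$.
\end{enumerate}
Suppose that they hold and that $\I_2$ does not occur.

By (a), a single class at time $1$ is alive at time $L$. For $t\ge L$, let $J(t)$ be the largest integer $j\le t-1$ such that a single class at time $j$ is alive at time $t$. This function is nondecreasing, and $J(L)\ge1$. Put $t_i=L+i/2$.

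We claim that $J(t_{i+1})>J(t_i)$ whenever $t_i\le2L$ and $t_i-J(t_i)\ge L'$. Suppose on the contrary that $J(t_{i+1})=J(t_i)=j$, and let $a$ be the class at time $j$ which is alive at time $t_i$. It has mass $1$ from time $t_i$ on, so $\varrho^a\equiv1$ from then on. At time $t_{i+1}$, at least two classes at time $j+1$ are alive. These are classes at time $1$ of $X^a$, and by (b) they never die. This contradicts the assumption that $\I_2$ does not occur.

Thus $t_i-J(t_i)$ decreases by at least $\frac12$ at each step, as long as it is at least $L'$. It starts below $L$, so it is smaller than $L'$ for some $t_i\le2L$. At that time the population consists of one class $a\in\A_j$, where $j=J(t_i)$, and all the mutations of $a$ are fixed. Since $X^a$ is $L'$--good,
\[
\sigma(t_i)\le\|X^a_{t_i-j}\|\le(L')^{1.01}\le\sigma/2.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th1}(i)]
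Choose $\sigma_0$ so large that Proposition \ref{down} applies for $\sigma\ge\sigma_0$, and that
\[
\sum_{i\ge0}\exp\big(-(2^i\sigma_0)^c\big)\le\frac12.
\]
Fix an integer $T$. Starting from time $T$, apply Proposition \ref{down} repeatedly, at the successive times at which the size has been halved. With conditional probability at least $\frac12$, either $\I_2$ occurs, or $\sigma(t)\le\sigma_0$ at some time $t\ge T$ in $\frac12\mathbb N$.

At the first such time we apply Proposition \ref{trial}, with $m=2$ and $\sigma=\sigma_0$. It follows that
\[
\P(\I_2\,|\,\F_T)\ge p/2\quad\text{a.s., for every }T.
\]
By L\'evy's zero--one law, the left side converges a.s. to $\one_{\I_2}$. Hence $\P(\I_2)=1$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

We first recall why the haploid Haigh model has a click rate. At each generation, with conditional probability at least $N^{-N}e^{-\lambda N}$, all individuals choose the same fittest parent and do not mutate. The population is then monomorphic. These regenerations cut the process into i.i.d. cycles. The length of a cycle and the number of mutations born during it have finite means, and with positive probability a cycle fixes a mutation. So both the least number of mutations and the number of fixed mutations are a.s. equivalent to $vt$, for some constant $v>0$.

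\smallskip
(ii) If $\beta\le0$, then $w(\gamma,\gamma')^2\le w(\gamma,\gamma)\,w(\gamma',\gamma')$. So some pair made of one haplotype taken twice has maximal fitness. With conditional probability at least $(2N)^{-2N}e^{-2N\lambda}$, all individuals choose this pair and do not mutate. The regeneration argument above applies.

\smallskip
(i) Let $\beta>0$, and fix an integer $L$. Starting from any state, let $(\gamma,\gamma')$ be a pair of maximal fitness, and consider the following two generations.
\begin{itemize}
\item In the first one, all individuals choose the pair $(\gamma,\gamma')$. The two haplotypes of the first individual gain $L$ mutations each, and become $\gamma_1$ and $\gamma_2$. The other individuals do not mutate.
\item In the second one, all individuals choose the pair $(\gamma_1,\gamma_2)$, and none of them mutates.
\end{itemize}
At the second step, the fitness of $(\gamma_1,\gamma_2)$ is at least $e^{-2\alpha L}$ times the maximal one. So this scenario has a probability at least $p(L)>0$, whatever the initial state. By the maximality of $(\gamma,\gamma')$,
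\begin{equation}\label{margin}
w(\gamma_i,\gamma_i)\le e^{-\beta L}\,w(\gamma_1,\gamma_2),\qquad i=1,2.
\end{equation}

From then on, call an individual {\it mixed} if it carries one descendant of $\gamma_1$ and one descendant of $\gamma_2$. If $\xi_1$ and $\xi_2$ are the new mutations on these two haplotypes, its fitness is $w(\gamma_1,\gamma_2)\,e^{-\alpha|\xi_1|}e^{-\alpha|\xi_2|}$. This is a product. So, given that a generation is entirely mixed and that so is the next one, the two families make independent steps of the haploid Haigh model with size $N$.

Let $\P^*$ be the law of two independent haploid Haigh models. In family $i$ at generation $t$, let $K_i(t)$ be the least number of new mutations, and $k_i(t)$ the number of new mutations shared by the whole family.

Suppose that generation $t$ is entirely mixed. By \eqref{margin}, the pairs within family $i$ have total fitness at most $N^2w(\gamma_1,\gamma_2)\,e^{-\beta L-2\alpha K_i-\beta k_i}$. The mixed pairs have total fitness at least $w(\gamma_1,\gamma_2)\,e^{-\alpha(K_1+K_2)}$. So the next generation fails to be entirely mixed with a conditional probability
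\[
\pi_t\le N^3e^{-\beta L}\,\Sigma_t,\qquad\text{where}\quad\Sigma_t=\sum_{i=1}^2e^{\alpha|K_1(t)-K_2(t)|-\beta k_i(t)}.
\]
Under $\P^*$, all of $K_1,K_2,k_1,k_2$ are a.s. equivalent to $vt$. Hence $\Sigma=\sum_t\Sigma_t$ is a.s. finite, and its law does not depend on $L$. The probability that all generations are entirely mixed is
\[
\E^*\prod_t(1-\pi_t)\ge\E^*\big(1-N^3e^{-\beta L}\,\Sigma\big)^+,
\]
which is at least $\frac12$ if $L$ is large enough.

So from any state, with probability at least $p(L)/2$, the scenario takes place and all later generations are entirely mixed. By L\'evy's zero--one law, this a.s. happens at some time. No mutation born after that time can fix. On that event, the law of the two families is absolutely continuous with respect to $\P^*$, so $K(t)/t\to v$.\qed

\end{document}
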